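\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pscr}{\mathscr P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\KN}{\mathcal F_{\mathrm{KN}}}
\newcommand{\Xlog}{\mathcal X^{\log,\zeta}_{s}}
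\newcommand{\cTheta}{\overline{\Theta}}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\hocol}{hocol}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ball}{Ball}

\title[Polar decompositions by open covers and averaging]
{Polar decompositions of complex varieties\\ by open covers and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmaazouz and Helminck showed that the general fiber of a rational tropical
manifold is a homotopy colimit of the angle sets of its initial degenerations.
We give a short proof. The homotopy colimit comes from an open cover, so that no
cofibrant replacement has to be constructed. The angle map of a very affine
linear space is inverted explicitly, by averaging points with a partition of
unity. The same formula inverts the map to the closed angle set. This settles a
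question left open by Elmaazouz and Helminck, and it gives every rational
tropical manifold an angle functor that involves no choices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A point of a complex torus has a modulus and an argument. Tropicalization
records how the moduli behave in a degenerating family and forgets the
arguments. The polar decomposition theorem of Elmaazouz and Helminck
\cite[Theorem 1.3]{EH} says that, for a large class of families, putting the
arguments back one cell at a time recovers the homotopy type of the general
fiber. The purpose of this paper is to prove that theorem, in its full
generality, by a shorter and more elementary argument.

\subsection{Summary of the main results}

Let $(X,\Sigma,D)$ be a rational tropical manifold. Thus $X$ is a subvariety of a
torus over $\CC(t)$ whose initial degenerations are Kummer coverings of very
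affine linear spaces, $\Sigma$ is a polyhedral structure on $\trop(X)$, and $D$
specifies which divisors at infinity are removed. These data give a poset of
cells $\Pscr=\Pscr(\Sigma_D)$ and a semistable model $(\cX\to U,\cD)$. The model
has a Kato--Nakayama fiber $\Xlog$ for each $\zeta\in S^1$, and the
Kato--Nakayama spaces of its strata form a diagram $\KN$ over $\Pscr$. All of
these objects are defined below.

As in \cite{EH}, the theorem has a global half and a local half.

\begin{theorem}\label{thm:A}
The projection $\hocol(\KN)\to\Xlog$ is a homotopy equivalence. Both spaces are
homotopy equivalent to $\cX_t\setminus\cD_t$ for all but finitely many $t\in U$.
\end{theorem}

For a subset $Y$ of a complex torus, the \emph{angle set} $\Theta(Y)$ is its image
under the map $\ang\colon(x_j)\mapsto(x_j/|x_j|)$. We write $\cTheta(Y)$ for the
closure of $\Theta(Y)$.

\begin{theorem}\label{thm:B}
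If $Y$ is a Kummer covering of a very affine linear space, then
$\ang\colon Y\to\Theta(Y)$ and $\ang\colon Y\to\cTheta(Y)$ are homotopy
equivalences.
\end{theorem}

The \emph{angle functor} $\cF_\Theta$ of \cite{EH} attaches to $z\in\Pscr$ the
angle set $\Theta_z$ of the corresponding initial degeneration. Its maps are
defined through chosen homotopy inverses.

\begin{theorem}[Polar decomposition]\label{thm:C}
Let $(X,\Sigma,D)$ be a rational tropical manifold.
\begin{enumerate}
\item The closures $\cTheta_z$ form a diagram $\cF_{\cTheta}$ whose maps are
restrictions of projections of tori, and there is a homotopy equivalence
$\hocol(\cF_{\cTheta})\to\Xlog$.
\item There is a homotopy equivalence $\hocol(\cF_\Theta)\to\Xlog$.
\end{enumerate}
Both homotopy colimits are therefore homotopy equivalent to
$\cX_t\setminus\cD_t$ for general $t\in U$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{EH}. The assertions about
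closures go further. Elmaazouz and Helminck obtain them when the local linear
spaces have normal crossings compactifications in $\PP^n$, and they leave the
general case open \cite[Sections 4.4 and 5.2]{EH}. We do not revisit the cell
counts that they derive from the polar decomposition.

\subsection{What is simplified}

\subsubsection*{The global half}
Some maps of $\KN$ collapse tori, so the projection lemma for homotopy colimits
does not apply to it. The proof in \cite{EH} builds a cofibrant replacement from
sealed Kato--Nakayama spaces, checks its latching maps, and applies the
Smale--Vietoris theorem to its colimit. It then reaches the general fiber through
the theorem of Usui and Nakayama--Ogus \cite{Usui,NO}.

We enlarge each space of $\KN$ to a small neighborhood and delete the boundary of
that neighborhood. Neither operation changes the homotopy type. Tori are
collapsed only on the deleted boundary, so the resulting diagram is an open
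cover. The same two operations take $\Xlog$ to the general fiber. None of the
four steps above is then needed.

\subsubsection*{The local half}
The proof in \cite{EH} constructs a basis of contractible open subsets of the
angle set, using slope coordinates and local conical structure, and then applies
the theorems of McCord and Whitehead. Closed angle sets need a second argument
there. We write down a homotopy inverse,
\[
 s(\theta)=\sum_a\varphi_a(\theta)\,x_a ,
\]
where $(\varphi_a)$ is a fine partition of unity and $x_a$ is a point of the linear
space with angle close to $a$. This treats the angle set and its closure at once.

\subsubsection*{What is quoted}
From algebraic geometry we use the standard construction of the semistable model,
which is already needed to state the theorem, and generic smoothness. From
topology we use collars, Ehresmann's theorem, semialgebraic triangulation and
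triviality, and the basic invariance and gluing properties of homotopy colimits.
No result of \cite{EH} is used.

\subsection{Context and related work}

The division into Theorems~\ref{thm:A} and~\ref{thm:B} is due to Elmaazouz and
Helminck, whose proof is the only earlier one that we know. We also take from
\cite[Section 4.3]{EH} the observation that a linear space meets a product of
sectors in a convex set. Convex pieces of this kind go back to Bj\"orner and
Ziegler \cite{BZ}. Averaging with a partition of unity is a classical device,
familiar from Dugundji's extension theorem \cite{Dugundji}.

For higher-dimensional pairs of pants, Sheridan \cite[Section 2.1]{Sheridan}
proved the closed case of Theorem~\ref{thm:B} using work of Hattori. Nisse and
Sottile \cite[Theorem 1]{NS} showed that a closed angle set contains the angle
sets of all initial degenerations. For hypersurfaces in a torus, Mikhalkin
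\cite{Mikhalkin} constructed pair-of-pants decompositions, and Kerr and Zharkov
\cite{KZ} recovered the homeomorphism type from angular data.

The study of nearby fibers by real oriented blow-ups goes back to A'Campo
\cite{ACampo}. Our three general lemmas are known in substance, and we include
their short proofs. Lemma~\ref{lem:cover} is a variant of results of Segal
\cite{Segal} and Dugger--Isaksen \cite{DI}. Lemma~\ref{lem:sublevel} belongs to
the theory of semialgebraic neighborhoods \cite{Durfee}. Lemma~\ref{lem:close} is
the usual fact that close maps to a polyhedron are homotopic.

\subsection{Outline}

Section~\ref{sec:RTM} fixes the setting. Section~\ref{sec:diagrams} proves
Theorem~\ref{thm:A}, and Section~\ref{sec:angles} proves Theorems~\ref{thm:B}
and~\ref{thm:C}. Section~\ref{sec:examples} has two small examples.

\subsection{Notation and conventions}

\begin{enumerate}
\item An \emph{equivalence} is a homotopy equivalence.
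\item $M$ is a lattice with dual $N$, and $T=\mathrm{Hom}(M,\CC^\times)$.
\item \emph{Polar coordinates} on $T$ are given by the splitting
$T=\mathrm{Hom}(M,S^1)\times N_\RR$, whose first projection is $\ang$.
Homomorphisms of tori respect this splitting and are linear on the second factor.
\end{enumerate}

\section{Rational tropical manifolds}\label{sec:RTM}

In this section we recall the definitions from \cite{EH} and state the two
properties of the semistable model that we use.

\subsection{The tropical poset}

A \emph{very affine linear space} is a subvariety of a complex torus that has the
form $L\cap(\CC^\times)^n$ in some basis of characters, with $L\subset\CC^n$ an
affine subspace. A \emph{Kummer covering} of it is its preimage under a finite
surjective homomorphism of tori.

\begin{definition}
A \emph{rational tropical manifold} $(X,\Sigma,D)$ consists of
\begin{enumerate}
\item a closed subscheme $X\subset\Spec\CC(t)[M]$ all of whose initial
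degenerations $\init_w(X)\subset T$ are Kummer coverings of very affine linear
spaces;
\item a unimodular polyhedral structure $\Sigma$ on $\trop(X)$ that refines the
Gr\"obner complex;
\item a set $D$ of rays of the recession fan of $\Sigma$.
\end{enumerate}
\end{definition}

The closed cones over the sets $\tau\times\{1\}$ for $\tau\in\Sigma$, together with
their faces, form a unimodular fan $\widetilde\Sigma$ in $N_\RR\times\RR$. We
split its set of rays as
\[
 R=V\sqcup D\sqcup H .
\]
Here $V$ consists of the rays through vertices of $\Sigma$, and $H$ consists of the
rays of the recession fan that are not in $D$. We identify cells of $\Sigma$ and
cones of the recession fan with the corresponding sets of rays. A subset of $R$
is then a cell of $\Sigma$ exactly when it meets $V$ and spans a cone of
$\widetilde\Sigma$.

\begin{definition}
The \emph{tropical poset} $\Pscr=\Pscr(\Sigma_D)$ is the set of pairs
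$(\tau,\sigma)$ with $\tau\in\Sigma$ and $\sigma\subset\tau\cap H$. We have
$(\tau,\sigma)\ge(\tau',\sigma')$ when $\tau\supset\tau'$ and
$\sigma\subset\sigma'$.
\end{definition}

\subsection{Semistable models}

Let $\cY$ be the smooth toric variety of $\widetilde\Sigma$. Its dense torus is
$T\times\CC^\times$, and the last coordinate is a regular function $t$. Let
$O_\tau\subset\cY$ be the orbit of a cell $\tau$. For a Zariski neighborhood $U$ of
$0\in\CC$, let $\cX$ be the closure of $X$ in $t^{-1}(U)$. Write $E_\rho$ for the
intersection of $\cX$ with the toric divisor of $\rho\in R$, and put
\[
 \cX_s=\bigcup_{\rho\in V}E_\rho=\{t=0\},\qquad
 \cD=\bigcup_{\rho\in D}E_\rho,\qquad
 Z_\tau=\bigcap_{\rho\in\tau}E_\rho,\qquad
 Z_\tau^\circ=\cX\cap O_\tau .
\]
The initial degenerations of $X$ are smooth and $\Sigma$ refines the Gr\"obner
complex. The theory of tropical compactifications therefore gives the following
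for $U$ small enough. See \cite[Section 12]{Gubler} and \cite[Section 3]{HK}, in
particular Lemma 3.6 and Propositions 3.9 and 3.10 of \cite{HK} and their proofs.

\begin{enumerate}
\item[(M1)] The variety $\cX$ is smooth, $t\colon\cX\to U$ is proper, and the
$E_\rho$ are smooth divisors that meet transversally.
\item[(M2)] For $w$ in the relative interior of $\tau$, the variety $\init_w(X)$ is
the preimage of $Z^\circ_\tau$ under the surjective homomorphism
$T=T\times\{1\}\to O_\tau$.
\end{enumerate}

\section{Tropical diagrams of topological spaces}\label{sec:diagrams}

In this section we prove two general lemmas, describe the Kato--Nakayama functor
in coordinates, and compare it with an open cover.

\subsection{Diagrams and neighborhoods}

A \emph{diagram} over a finite poset is a functor $\cF$ with a continuous map
$\cF(z)\to\cF(z')$ for each relation $z\ge z'$. Its homotopy colimit is glued from
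the spaces $\Delta^k\times\cF(z_k)$, one for each chain $z_0<\dots<z_k$, where the
faces of the simplex $\Delta^k$ correspond to subchains. Compatible maps
$\cF(z)\to Y$ induce a \emph{projection} $\hocol(\cF)\to Y$. We use three standard
facts.

\begin{enumerate}
\item[(T1)] A natural transformation that is an equivalence on each object induces
an equivalence of homotopy colimits \cite[Proposition 4G.1]{Hatcher}.
\item[(T2)] Let $Y=Y_1\cup Y_2$. The projection to $Y$ from the double mapping
cylinder of $Y_1\leftarrow Y_1\cap Y_2\to Y_2$ is an equivalence if $Y$ is
metrizable and the $Y_i$ are open \cite[Proposition 4G.2]{Hatcher}. It is also an
equivalence if the $Y_i$ are closed and $Y_1\cap Y_2\to Y_1$ is a cofibration
\cite[Section 5.3]{tomDieck}.
\item[(T3)] The inclusion of the interior into a manifold with corners is an
equivalence. Indeed, such a space is a topological manifold with boundary, and
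its boundary has a collar \cite{Brown}.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $\pi$ be a function from a metrizable space $Y$ to a finite poset $P$, such
that the sets $Y_z=\{y:\pi(y)\ge z\}$ are open. Then the projection
$\hocol_{z}Y_z\to Y$ is an equivalence.
\end{lemma}

\begin{proof}
For an upward closed subset $Q\subset P$, let $h(Q)$ be the homotopy colimit over
$Q$. We show by induction on $|Q|$ that $h(Q)\to\pi^{-1}(Q)$ is an equivalence. The
empty case is trivial. Let $z$ be minimal in $Q$, and put $Q_1=Q\setminus\{z\}$ and
$Q_2=P_{\ge z}$. The claim holds for $Q_1$ and $Q_1\cap Q_2$ by induction. It holds
for $Q_2$ because sliding along simplices to the vertex $z$ deformation retracts
$h(Q_2)$ onto $Y_z$.

Every chain in $Q$ lies in $Q_1$ or in $Q_2$. So $h(Q)=h(Q_1)\cup h(Q_2)$, with
intersection $h(Q_1\cap Q_2)$. The inclusions are closed cofibrations, since they
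arise by attaching spaces $\Delta^k\times Y_{z_k}$ along
$\partial\Delta^k\times Y_{z_k}$. Also $\pi^{-1}(Q)$ is the union of the open sets
$\pi^{-1}(Q_1)$ and $\pi^{-1}(Q_2)$. Apply (T2) to both unions and (T1) to the two
double mapping cylinders.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $f\ge0$ be a continuous semialgebraic function on a compact semialgebraic set.
Then $\{f=0\}\subset\{f<\delta\}$ is an equivalence for all small $\delta>0$.
\end{lemma}

\begin{proof}
For small $\delta$, the function $f$ is a trivial fibration over $(0,\delta)$
\cite[Theorem 9.3.2]{BCR}. So $\{f<\delta'\}\subset\{f<\delta\}$ is an equivalence
for $0<\delta'<\delta$. By triangulation \cite[Theorem 9.2.1]{BCR}, the set
$\{f=0\}$ is a deformation retract of some neighborhood $O\subset\{f<\delta\}$. By
compactness there is a $\delta'$ with
\[
 \{f=0\}\subset\{f<\delta'\}\subset O\subset\{f<\delta\}.
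\]
Both composites of two consecutive inclusions are equivalences. The middle
inclusion thus has a left and a right homotopy inverse, and so all three are
equivalences.
\end{proof}

\subsection{Kato--Nakayama spaces}\label{sec:KN}

Each cell $\tau$ gives an affine chart $\CC^\tau\times(\CC^\times)^k$ of $\cY$. Its
coordinates $x_\rho$ $(\rho\in\tau)$ and $y_1,\dots,y_k$ form a basis of the
characters of $T\times\CC^\times$. Given $\sigma\subset H$, replace each factor
$\CC$ with $\rho\notin\sigma$ by $[0,\infty)\times S^1$, writing
$x_\rho=r_\rho\theta_\rho$. The new charts glue, because the transition maps are
monomial. The preimage of $\cX$ in the glued space is the real oriented blow-up of
$\cX$ along the $E_\rho$ with $\rho\notin\sigma$. This is the Kato--Nakayama space
of that normal crossings divisor \cite{KN}.

The function $\ang(t)$ extends to the blow-up. Fix $\zeta\in S^1$ and a small
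$\varepsilon>0$, and let $B^\sigma$ be the part of the blow-up where
\[
 \ang(t)=\zeta\quad\text{and}\quad|t|\le\varepsilon .
\]
For $\sigma\subset\sigma'$ there is a blow-down map $B^\sigma\to B^{\sigma'}$. We
put $B=B^H$.

\begin{definition}
The \emph{Kato--Nakayama fiber} $\Xlog$ is the preimage of $\cX_s$ in $B$. The
space $\KN(\tau,\sigma)$ is the preimage of $Z_\tau$ in $B^\sigma$, and
$\KN^\circ(\tau,\sigma)$ is the preimage of $Z_\tau^\circ$. The blow-down maps make
$\KN$ a diagram over $\Pscr$, with compatible maps to $\Xlog$.
\end{definition}

In \cite{EH} these three spaces are written $\cX^{\log,\zeta}_{\cD,s}$,
$Z^{\sigma,\log}_\tau$ and $Z^{\sigma,\log,\circ}_\tau$.

\begin{lemma}\label{lem:corners}
The following hold for small $\varepsilon$.
\begin{enumerate}
\item The $B^\sigma$ are compact semialgebraic sets, and the blow-down maps are
semialgebraic.
\item The set $\{|t|<\varepsilon\}\subset B^\sigma$ is a manifold with corners. Its
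boundary is the preimage of $\bigcup_{\rho\notin\sigma}E_\rho$.
\item Each $\KN(z)$ is a compact manifold with corners, with interior
$\KN^\circ(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactness follows from the properness of $t$. The finitely many charts $c_i$
above identify open subsets of $B^\sigma$ with closed semialgebraic subsets of
Euclidean spaces, and the transition and blow-down maps are semialgebraic. Put
$\lambda_i=\max(0,c-\|c_i\|)$ for a large constant $c$. Then
$(\lambda_i,\lambda_ic_i)_i$, with each entry extended by zero, is a semialgebraic
embedding of $B^\sigma$. This gives (1).

By (M1), each point of $\cX_s$ has holomorphic coordinates in which the $E_\rho$
through it are coordinate hyperplanes and $t$ is a nonconstant monomial in the
coordinates with $\rho\in V$. By properness these charts cover
$\{|t|\le\varepsilon\}$. After blowing up, the equation $\ang(t)=\zeta$ cuts out a
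submanifold of the torus of angles and imposes no condition on the radii. This
gives (2). Setting the radii indexed by $\tau\setminus\sigma$ and the coordinates
indexed by $\sigma$ equal to zero gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For each $\rho\in R$, choose a continuous semialgebraic function $d_\rho\ge0$ on
$B$ whose zero set is the preimage of $E_\rho$, for instance the distance to that
preimage. We use the same symbol for its pullback to each $B^\sigma$. Put
\[
 d=\min_{\rho\in V}d_\rho
 \qquad\text{and}\qquad
 d_I=\max_{\rho\in I}d_\rho\quad\text{for }\varnothing\ne I\subset R .
\]
The zero set of $d$ on $B$ is $\Xlog$, and the zero set of $d_\tau$ on $B^\sigma$
is $\KN(\tau,\sigma)$. By compactness we can choose $\delta>0$ so small that
\begin{enumerate}
\item[(a)] $d<\delta$ implies $|t|<\varepsilon$;
\item[(b)] $d_I\ge\delta$ everywhere, whenever
$\bigcap_{\rho\in I}E_\rho=\varnothing$;
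\item[(c)] Lemma~\ref{lem:sublevel} applies to $d$ on $B$, and to $d_\tau$ on
$B^\sigma$ for all $(\tau,\sigma)\in\Pscr$.
\end{enumerate}

\medskip\noindent\emph{Step 1: enlarge, and delete the boundary.}
Define
\[
 \cG(\tau,\sigma)=\{d_\tau<\delta\}\subset B^\sigma,
 \qquad
 \Omega=\{d<\delta\}\subset B .
\]
Since $d\le d_\tau$, these are manifolds with corners by (a) and
Lemma~\ref{lem:corners}. The blow-down $B^\sigma\to B$ is a homeomorphism away from
the $E_\rho$ with $\rho\notin\sigma$. So their interiors are the following open
subsets of $B$:
\begin{align}
 \cG^\circ(\tau,\sigma)
  &=\{x\in B: d_\rho(x)<\delta\text{ for }\rho\in\tau,\
              d_\rho(x)>0\text{ for }\rho\notin\sigma\},\label{eq:interior}\\
 \Omega^\circ
  &=\{x\in B: d(x)<\delta,\ d_\rho(x)>0\text{ for }\rho\notin H\}.\notag
\end{align}
The blow-down maps make $\cG$ a diagram with subdiagrams $\cG^\circ$ and $\KN$, and
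they give a commutative diagram
\begin{equation}\label{eq:main}
\begin{tikzcd}
 \hocol(\cG^\circ)\arrow[r]\arrow[d] & \hocol(\cG)\arrow[d]
   & \hocol(\KN)\arrow[l]\arrow[d]\\
 \Omega^\circ\arrow[r] & \Omega & \Xlog.\arrow[l]
\end{tikzcd}
\end{equation}
The horizontal arrows are equivalences by (T3), (c) and (T1).

\medskip\noindent\emph{Step 2: the open cover.}
For $x\in\Omega^\circ$, put
\[
 \pi(x)=\bigl(\{\rho:d_\rho(x)<\delta\},\ \{\rho:d_\rho(x)=0\}\bigr).
\]
The first set meets $V$. By (b) its toric divisors have a common point, so it spans
a cone of $\widetilde\Sigma$. It is therefore a cell $\tau$. The second set lies in
$\tau\cap H$. Hence $\pi(x)\in\Pscr$, and \eqref{eq:interior} says that
$\cG^\circ(z)=\{x\in\Omega^\circ:\pi(x)\ge z\}$. By Lemma~\ref{lem:cover}, the left
vertical arrow of \eqref{eq:main} is an equivalence. Hence so is the right one.

\medskip\noindent\emph{Step 3: the general fiber.}
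By generic smoothness there is a cofinite set $U'\subset U\setminus\{0\}$ over
which $t$ is a submersion on $\cX$ and on every intersection of the $E_\rho$.
Ehresmann's theorem, applied with vector fields tangent to the $E_\rho$, shows that
$\cX\setminus\cD$ is a fiber bundle over the connected set $U'$.

For small $\eta>0$, Lemma~\ref{lem:sublevel} shows that $\Xlog$ is equivalent to
$\{|t|<\eta\}\subset B$. By (T3), this set is equivalent to its interior. The
interior is the part of $\cX\setminus\cD$ over the segment
$(0,\eta)\zeta\subset U'$, so it is homeomorphic to
$(\cX_t\setminus\cD_t)\times(0,\eta)$ for any $t\in U'$. \qed

\section{Angle sets}\label{sec:angles}

In this section we invert the angle map by averaging, and then apply the result to
each space of $\KN$. Angle sets of varieties and their closures are semialgebraic,
by the Tarski--Seidenberg theorem.

\subsection{Proof of Theorem~\ref{thm:B}}

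\begin{lemma}\label{lem:close}
Every bounded semialgebraic set $A$ has an open cover $\mathcal V$ with the
following property. Two maps $f,g\colon Y\to A$ are homotopic if, for every $y$, the
points $f(y)$ and $g(y)$ lie in a common member of $\mathcal V$.
\end{lemma}

\begin{proof}
By triangulation, $A$ is a union of open simplices of a finite complex. After a
barycentric subdivision, it deformation retracts onto the union of the closed
simplices that it contains. A cover with the stated property can be pulled back
along an equivalence, so we may assume that $A$ is a finite simplicial complex.
Take the open stars of the vertices. The coordinatewise minimum of the barycentric
coordinates of $f(y)$ and $g(y)$ is then nonzero. Normalizing it gives a map to
which both $f$ and $g$ are linearly homotopic.
\end{proof}

\begin{proposition}\label{prop:average}
Let $L\subset\CC^n$ be an affine subspace, let $Z=L\cap(\CC^\times)^n$, and let $A$
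be either $\Theta(Z)$ or $\cTheta(Z)$. Then $\ang\colon Z\to A$ is an equivalence.
\end{proposition}

\begin{proof}
Measure distance on $(S^1)^n$ by the largest of the $n$ arc distances. For
$r\le\pi/2$, the preimage in $(\CC^\times)^n$ of an open ball $\Ball(a,r)$ is a
product of convex sectors. So its intersection with $L$ is a convex subset of $Z$.

Take $\mathcal V$ from Lemma~\ref{lem:close}. For each $a\in A$, choose
$0<r_a\le\pi/6$ such that $A\cap\Ball(a,3r_a)$ lies in a member of $\mathcal V$.
Since $\Theta(Z)$ is dense in $A$, we can also choose $x_a\in Z$ with
$\ang(x_a)\in\Ball(a,r_a)$. Let $(\varphi_a)_{a\in A}$ be a locally finite partition
of unity on $A$, with $\varphi_a$ vanishing outside $\Ball(a,r_a)$. Define
\[
 s\colon A\to L,\qquad s(\theta)=\sum_a\varphi_a(\theta)\,x_a .
\]

Fix $\theta\in A$. Among the finitely many $a$ with $\varphi_a(\theta)>0$, let $b$
have the largest radius. For each such $a$, going from $\ang(x_a)$ to $a$ to
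$\theta$ to $b$ shows that $\ang(x_a)$ is at distance less than
$r_a+r_a+r_b\le3r_b$ from $b$. So the convex set
\[
 C=L\cap\ang^{-1}\bigl(\Ball(b,3r_b)\bigr)\subset Z
\]
contains all these $x_a$, and hence contains $s(\theta)$. In particular $s$ maps $A$
to $Z$.

The set $C$ also contains every $x\in Z$ with $\ang(x)=\theta$. So the straight-line
homotopy from $\mathrm{id}_Z$ to $s\circ\ang$ stays in $Z$. Finally, $\theta$ and
$\ang(s(\theta))$ both lie in $A\cap\Ball(b,3r_b)$, so $\ang\circ s$ is homotopic to
$\mathrm{id}_A$ by Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $Y=\kappa^{-1}(Z)$, with $Z$ a very affine linear space and $\kappa$ a finite
surjective homomorphism. In polar coordinates, $\kappa$ is the product of a finite
covering of compact tori and a linear isomorphism. So $\Theta(Y)$ and $\cTheta(Y)$
are the preimages of $\Theta(Z)$ and $\cTheta(Z)$ under this covering, and the two
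angle maps of $Y$ are the pullbacks of those of $Z$. The pullback of an equivalence
along a covering map is an equivalence, by lifting homotopies. We conclude by
Proposition~\ref{prop:average}.
\end{proof}

\begin{corollary}\label{cor:quotient}
Let $Y\subset T$ be as in Theorem~\ref{thm:B}, and suppose that $Y$ is invariant
under a subtorus $T_0$. Then the conclusion of Theorem~\ref{thm:B} also holds for
$Y/T_0\subset T/T_0$.
\end{corollary}

\begin{proof}
A splitting $T\cong(T/T_0)\times T_0$ gives $Y\cong(Y/T_0)\times T_0$. Each angle map
of $Y/T_0$ is then a retract of the corresponding angle map of $Y$, and a retract of
an equivalence is an equivalence.
\end{proof}

\subsection{Gluing angle sets}

The substitution $t\mapsto\zeta t$ changes each initial degeneration by a
translation, so it preserves the class of rational tropical manifolds. We may
therefore assume that $\zeta=1$.

For $\sigma\subset H$, put
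\[
 T^\sigma=\mathrm{Hom}(\sigma^\perp\cap M,\CC^\times),\qquad
 S^\sigma=\mathrm{Hom}(\sigma^\perp\cap M,S^1).
\]
Let $z=(\tau,\sigma)\in\Pscr$, and let $w$ be in the relative interior of $\tau$. We
write $X_z$ for the image of $\init_w(X)$ in $T^\sigma$, and we put
$\Theta_z=\Theta(X_z)\subset S^\sigma$. The homomorphism $T\to O_\tau$ factors
through a surjection $q\colon T^\sigma\to O_\tau$. By (M2), we have
$X_z=q^{-1}(Z^\circ_\tau)$, and $\init_w(X)$ is invariant under the subtorus
$\ker(T\to T^\sigma)$. So Corollary~\ref{cor:quotient} applies to $X_z$.

In the charts of Section~\ref{sec:KN}, a character in $\sigma^\perp\cap M$ is a
monomial that involves no $x_\rho$ with $\rho\in\sigma$. Its angle therefore extends
continuously to $B^\sigma$. This defines maps $\ang\colon B^\sigma\to S^\sigma$.
They commute with the blow-down maps and the projections
$S^\sigma\to S^{\sigma'}$.

\begin{proposition}\label{prop:local}
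For each $z\in\Pscr$, the angle map restricts to surjective equivalences
\[
 \KN^\circ(z)\to\Theta_z\qquad\text{and}\qquad\KN(z)\to\cTheta_z .
\]
\end{proposition}

\begin{proof}
Let $z=(\tau,\sigma)$. In the chart of $\tau$, a point of $\KN^\circ(z)$ consists of
a point $y\in Z^\circ_\tau$ and angles $\theta_\rho$ for
$\rho\in\tau\setminus\sigma$, subject to $\ang(t)=1$. The $x_\rho$ with
$\rho\in\tau\setminus\sigma$ and the $y_j$ form a basis of the characters of
$T^\sigma\times\CC^\times$. Hence
\[
 \KN^\circ(z)=\{(y,\theta)\in Z^\circ_\tau\times S^\sigma:q(\theta)=\ang(y)\}.
\]
Define $p\colon X_z\to\KN^\circ(z)$ by $p(x)=(q(x),\ang(x))$. In polar coordinates,
$p$ keeps the angle and applies a surjective linear map to the radial part. Since
$X_z=q^{-1}(Z_\tau^\circ)$, splitting this linear map identifies $p$ with a
projection $\KN^\circ(z)\times\RR^m\to\KN^\circ(z)$.

The angle map of $X_z$ is the composite
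\[
 X_z\xrightarrow{\ p\ }\KN^\circ(z)\hookrightarrow\KN(z)
 \xrightarrow{\ \ang\ }S^\sigma .
\]
So $\KN^\circ(z)$ has image $\Theta_z$. It is dense in the compact space $\KN(z)$,
which therefore has image $\cTheta_z$. The map $p$ is an equivalence, and so is the
inclusion, by Lemma~\ref{lem:corners} and (T3). The maps $X_z\to\Theta_z$ and
$X_z\to\cTheta_z$ are equivalences by Corollary~\ref{cor:quotient}. Both claims
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $z=(\tau,\sigma)\ge z'=(\tau',\sigma')$. The blow-down maps $\KN(z)$ into
$\KN(z')$. By the surjectivity in Proposition~\ref{prop:local}, the projection
$S^\sigma\to S^{\sigma'}$ thus maps $\cTheta_z$ into $\cTheta_{z'}$. This defines the
diagram $\cF_{\cTheta}$ and makes $\ang\colon\KN\to\cF_{\cTheta}$ a natural
transformation. In
\[
 \hocol(\cF_{\cTheta})\longleftarrow\hocol(\KN)\longrightarrow\Xlog ,
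\]
the left arrow is an equivalence by Proposition~\ref{prop:local} and (T1). The right
arrow is an equivalence by Theorem~\ref{thm:A}.
\end{proof}

We now recall the angle functor $\cF_\Theta$ from \cite[Section 4.4]{EH}. Choose
homotopy inverses of the two equivalences
$\KN(z)\hookleftarrow\KN^\circ(z)\to\Theta_z$. They give mutually inverse
equivalences $a_z\colon\KN(z)\to\Theta_z$ and $b_z\colon\Theta_z\to\KN(z)$. One sets
$\cF_\Theta(z)=\Theta_z$ and, for $z>z'$,
\begin{equation}\label{eq:transport}
 \cF_\Theta(z\to z')=a_{z'}\circ\KN(z\to z')\circ b_z .
\end{equation}

Since $b_za_z$ is only homotopic to the identity, these maps need not compose
strictly. In general $\cF_\Theta$ is thus to be read as a homotopy coherent diagram,
and (T1) is used in the following form, due to Vogt \cite{Vogt}; see also \cite{CP}.
If the spaces of any diagram are replaced along equivalences $a_z$ with homotopy
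inverses $b_z$, then the maps defined as in \eqref{eq:transport} extend to a
homotopy coherent diagram, the $a_z$ extend to a coherent morphism, and this
morphism induces an equivalence of homotopy colimits.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
The $a_z$ are equivalences by Proposition~\ref{prop:local}, so they induce an
equivalence $\hocol(\KN)\to\hocol(\cF_\Theta)$. (If the choices make $\cF_\Theta$ a
strict diagram and $a$ a natural transformation, this is (T1) itself.)
Theorem~\ref{thm:A} now gives (2), as well as the final assertion about general
fibers.
\end{proof}

\begin{remark}
For complete intersections, $\cF_{\cTheta}$ is the diagram
$\cF_{\Theta,\mathrm{CI}}$ of \cite[Section 5.3]{EH}, on which the explicit CW
complexes of that paper are built. Part (1) of Theorem~\ref{thm:C} suffices for
these, and it involves only strict diagrams.
\end{remark}

\section{Examples}\label{sec:examples}

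We illustrate each half of the proof in its smallest case.

\begin{example}[The projective line]
Let $X$ be the one-dimensional torus, let $\Sigma$ be the fan of $\PP^1$, and let
$D=\varnothing$. The poset has five elements, and $\cF_{\cTheta}$ is
\[
 \mathrm{pt}\longleftarrow S^1\longrightarrow S^1\longleftarrow S^1
 \longrightarrow\mathrm{pt}.
\]
Its homotopy colimit is a $2$-sphere. For suitable functions $d_\rho$, the diagram
$\cG^\circ$ is the product of an interval with
\[
 \mathbb D_0\hookleftarrow\mathbb D_0\setminus\{0\}\hookrightarrow\CC^\times
 \hookleftarrow\mathbb D_\infty\setminus\{\infty\}\hookrightarrow\mathbb D_\infty ,
\]
where $\mathbb D_0$ and $\mathbb D_\infty$ are small open discs. In \cite{EH}, two
discs are added to the diagram by sealing. Here they are open subsets of the variety
itself.
\end{example}

\begin{example}[The pair of pants]
Let $X=V(1+x+y)$, let $\Sigma$ be the tropical line, and let $D$ contain all three
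rays. At the vertex, $\Theta_z$ consists of two open triangles and their three common
vertices \cite[Section 2]{NS}. The angle set of each ray is a circle that meets
$\Theta_z$ in only two points, so the maps of $\cF_\Theta$ cannot be inclusions. All
three circles lie in $\cTheta_z$, where they form the boundary of the triangles. The
space $\hocol(\cF_{\cTheta})$ is obtained by attaching a cylinder along each circle,
and it is a pair of pants.
\end{example}

\end{document}
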